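# The sharp growth of product BMO under linear changes of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Zhai bounded the biparameter BMO norm of a rotated function, with a loss of a power of a supercritical Sobolev norm. We determine the exact order of the loss. For a planar rotation by $\theta$ it is $\log(e+|\sin2\theta|K^p)$, where $K$ is the ratio of the $W^{s,p}$ norm to the BMO norm. This holds for $1<p<\infty$ and $s\ge 2/p$, and there is no bound for $s<2/p$. More generally, we prove matching upper and lower bounds for every invertible linear map of $\mathbb R^d$, with constants independent of the map. We also obtain sharp bounds for directional Hilbert transforms and quasiconformal maps.

## 1. Introduction

Throughout, $\mathrm{BMO}$ is the Chang–Fefferman product space on $\mathbb R^d=\mathbb R\times\dots\times\mathbb R$ [CF]. The space $W^{s,p}$ may be either the Bessel potential space or the Sobolev–Slobodeckij space. We write $[d]=\{1,\dots,d\}$.

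### Previous results

Let $R_\theta$ be the rotation of $\mathbb R^2$ by $\theta$. It does not preserve BMO unless $\sin2\theta=0$. Let $2<p<\infty$, $s>2/p$ and $0<\gamma<\min(s-2/p,1/p)$. Bernicot and Zhai [BZ, Theorem 1.3] proved that for $0<\epsilon<1$,

$$
\|F\circ R_\theta\|_{\mathrm{BMO}}\le C\epsilon^{-1}(1+\log\epsilon^{-1})\|F\|_{\mathrm{BMO}}+C\epsilon^{\gamma/2}\|F\|_{W^{s,p}}. \tag{1.1}
$$

They deduced a bound by $\|F\|_{\mathrm{BMO}}^\alpha\|F\|_{W^{s,p}}^{1-\alpha}$ for certain $\alpha<1/5$. For directional Hilbert transforms they obtained the same bound with $\alpha^2$ in place of $\alpha$.

I know of no later improvement of (1.1). The recent embeddings of Besov spaces into product BMO [BP, LW] do not concern changes of variables. One could pass through $L^\infty$, as in the logarithmic inequalities of [BG, BW, KT]. That route requires $s>d/p$, costs $d$ logarithms and does not see the map. The results below improve on it in all three respects.

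### New results

For $A=(a_{ij})\in GL_d(\mathbb R)$ and $K\ge1$, put

$$
\Phi(A,K)=\sup\{\|F\circ A\|_{\mathrm{BMO}}:\ \|F\|_{\mathrm{BMO}}\le1,\ \|F\|_{W^{s,p}}\le K\}.
$$

For a set of rows $S\subsetneq[d]$, define

$$
m_j=\max_{k\notin S}|a_{kj}|,\qquad
r_i=\max\{r\in[0,1]:\ r|a_{ij}|\le m_j\text{ for all }j\},\qquad
V_S(A)=\prod_{i\in S}r_i. \tag{1.2}
$$

In particular $V_\emptyset(A)=1$. Let $\Delta_k=\psi(2^{-k}D)$, $k\in\mathbb Z$, be the usual isotropic Littlewood–Paley operators, and set

$$
[F]_p=\sup_{k\in\mathbb Z}2^{kd/p}\|\Delta_kF\|_p .
$$

This is the $\dot B^{d/p}_{p,\infty}$ seminorm. It satisfies $[F]_p\lesssim\|F\|_{W^{s,p}}$ for $s\ge d/p$.

**Theorem A.** *Let $d\ge2$, $1<p<\infty$ and $s\ge d/p$. For all $A\in GL_d(\mathbb R)$ and $K\ge1$,*

$$
\Phi(A,K)\approx\max_{S\subsetneq[d]}\ \log^{|S|}\big(e+V_S(A)K^p\big), \tag{1.3}
$$

*with constants depending only on $d,p,s$. The upper bound holds in a stronger form: if $F\in L^p$, $[F]_p<\infty$, $M>0$ and $\|F\|_{\mathrm{BMO}}\le M$, then*

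$$
\|F\circ A\|_{\mathrm{BMO}}\le C_{d,p}\,M\max_{S\subsetneq[d]}\log^{|S|}\big(e+V_S(A)[F]_p^p/M^p\big). \tag{1.4}
$$

*If instead $0\le s<d/p$, then $\Phi(A,K)=\infty$ unless $A$ is a permutation matrix times a diagonal matrix.*

For $A=R_\theta$ we have $V_{\{1\}}=V_{\{2\}}=\min(|\tan\theta|,|\cot\theta|)\approx|\sin2\theta|$. This gives the sharp form of (1.1).

**Corollary B.** *Let $d=2$, $1<p<\infty$ and $s\ge2/p$. Uniformly in $\theta$ and $K\ge1$,*

$$
\Phi(R_\theta,K)\approx\log(e+|\sin2\theta|K^p).
$$

*Moreover, for all $0<\epsilon\le1$,*

$$
\|F\circ R_\theta\|_{\mathrm{BMO}}\le C_{p,s}\log(e/\epsilon)\,\|F\|_{\mathrm{BMO}}+\epsilon\,|\sin2\theta|^{1/p}\|F\|_{W^{s,p}}. \tag{1.5}
$$

Both the logarithm and the power $1/p$ in (1.5) are optimal. Indeed, suppose such an inequality holds with coefficients $C_0$ and $\epsilon_0\in(0,1]$. Taking $K=1/\epsilon_0$ gives $C_0+1\gtrsim\log(e+|\sin2\theta|\epsilon_0^{-p})$.

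Question 1.2 of [BZ] and the discussion after it ask whether the Sobolev coefficient can tend to zero with $\theta$. The counterexample in [BZ, §3.2] fixes $\theta$ and lets $p\to\infty$, so it concerns BMO coefficients independent of $p$. By (1.5), the answer is positive for each fixed $p$, with a BMO coefficient independent of $\theta$.

For a fixed matrix, the power of the logarithm depends only on its pattern of zeros. Let $\tau(A)$ be the least number of rows of $A$ whose supports cover $[d]$. We have $V_S(A)>0$ exactly when all $m_j>0$. Hence (1.3) gives

$$
\Phi(A,K)\approx_A\log^{\,d-\tau(A)}(e+K). \tag{1.6}
$$

For example, the upper bidiagonal matrix of ones has exponent $\lfloor d/2\rfloor$, while its inverse has exponent $d-1$.

For a unit vector $v$, let $H_v$ be the directional Hilbert transform, with symbol $-i\operatorname{sgn}(v\cdot\xi)$. Let $\delta(v)$ be the second largest of $|v_1|,\dots,|v_d|$, counted with multiplicity.

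**Theorem C.** *Let $d\ge2$, $1<p<\infty$ and $s\ge d/p$. Uniformly in $v$ and $K\ge1$,*

$$
\sup\{\|H_vF\|_{\mathrm{BMO}}:\ \|F\|_{\mathrm{BMO}}\le1,\ \|F\|_{W^{s,p}}\le K\}\approx\log(e+\delta(v)K^p).
$$

**Theorem D.** *Let $d\ge 2$, $1<p<\infty$, and let $\phi$ be a quasiconformal map of $\mathbb R^d$, for instance a bi-Lipschitz map. For $F$ and $M$ as in (1.4),*

$$
\|F\circ\phi\|_{\mathrm{BMO}}\le CM\log^{d-1}(e+[F]_p/M),
$$

*where $C$ depends only on $d$, $p$ and the distortion of $\phi$. The exponent $d-1$ is optimal for this class of maps.*

### Method

The upper bounds have two ingredients. The first is a trace inequality (Section 3): restricting a product BMO function to a coordinate slice of codimension $n$ costs $n$ logarithms, even at critical regularity. The second is a partition of frequency space (Section 4). Each piece has its own product structure, which shares some directions with the structure defined by $A$. We apply the trace inequality along the shared directions.

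Separating a logarithmic number of scales from a small remainder is the idea of [BG, BW, KT]. Logarithmic bounds for partial averages of product BMO functions appear in [PS]. The partition uses the maximal-determinant argument of Auerbach's lemma, and is related in spirit to the decomposition of product kernels into flag kernels [NRS].

## 2. Preliminaries

A *grid* $\mathcal D$ is a translate of the standard family of dyadic rectangles in $\mathbb R^d$. For $R\in\mathcal D$, let $h_R$ be the $L^2$-normalized tensor product Haar function. We use the seminorm

$$
\|F\|_{\mathrm{BMO}}^2=\sup_{\mathcal D,\Omega}\frac1{|\Omega|}\sum_{R\in\mathcal D,\ R\subset\Omega}|\langle F,h_R\rangle|^2, \tag{2.1}
$$

where $\Omega$ ranges over nonempty finite unions of rectangles of $\mathcal D$. Open sets of finite measure give the same supremum. This seminorm is equivalent to the Chang–Fefferman norm [T].

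Write $H_i$ for the Hilbert transform in the $i$th variable and $H_E=\prod_{i\in E}H_i$. Let $H^1$ be the product Hardy space. We use three standard facts.

**(F1)** $\|g\|_{H^1}\approx\sum_{E\subset[d]}\|H_Eg\|_1$. See, for example, the background section [LPPW, §3].

**(F2)** For $F\in L^p$, $1<p<\infty$,

$$
\|F\|_{\mathrm{BMO}}\approx\sup\{|\langle F,g\rangle|:\ g\in H^1\cap L^{p'},\ \|g\|_{H^1}\le1\}.
$$

This is $H^1$–BMO duality [CF]. For (2.1) it follows from dyadic duality [Be] and two estimates of Treil [T] for the dyadic square function: $\|g\|_{H^1}\lesssim\|S_{\mathcal D}g\|_1$ for every grid, and $\mathbb E\|S_{\mathcal D}g\|_1\lesssim\|g\|_{H^1}$ for a random dyadic lattice.

**(F3)** Call $m$ a *Marcinkiewicz symbol* if it is smooth on $(\mathbb R\setminus\{0\})^d$ and all the functions $(\zeta_1\partial_1)^{k_1}\cdots(\zeta_d\partial_d)^{k_d}m$ are bounded. Then $m(D)$ is bounded on $L^p$, $1<p<\infty$, and on $H^1$. The norms are controlled by finitely many of these bounds. This is the Marcinkiewicz theorem and its Hardy space version; see [CS].

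By (F1) and (F2), composition with an invertible diagonal matrix changes the BMO norm of an $L^p$ function by at most a constant factor, independent of the matrix. Translations, permutations of coordinates and dilations by powers of two preserve (2.1) exactly. Bessel's inequality gives $\|F\|_{\mathrm{BMO}}\le\|F\|_\infty$.

Implicit constants depend only on $d,p,s$ unless stated otherwise.

**Lemma 2.1.** *For a locally integrable $G$ on $\mathbb R^t\times\mathbb R^n$,*

$$
\|G\|_{\mathrm{BMO}(\mathbb R^{t+n})}\le\operatorname*{ess\,sup}_y\|G(\cdot,y)\|_{\mathrm{BMO}(\mathbb R^t)}.
$$

*Proof.* Let $\Omega^y=\{x:(x,y)\in\Omega\}$. For fixed $R\subset\mathbb R^t$, Bessel's inequality in $y$ gives

$$
\sum_{J:\,R\times J\subset\Omega}|\langle G,h_{R\times J}\rangle|^2\le\int_{\{y:\,R\subset\Omega^y\}}|\langle G(\cdot,y),h_R\rangle|^2\,dy.
$$

Sum over $R$ and use $\int|\Omega^y|\,dy=|\Omega|$. ∎

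## 3. A logarithmic trace inequality

**Theorem 3.1.** *Let $d=t+n$ with $t,n\ge1$, and let $G\in L^p(\mathbb R^t\times\mathbb R^n)$, $1<p<\infty$. For almost every $y\in\mathbb R^n$ and all $0<\epsilon\le1$,*

$$
\|G(\cdot,y)\|_{\mathrm{BMO}(\mathbb R^t)}\lesssim\log^n(e/\epsilon)\,\|G\|_{\mathrm{BMO}(\mathbb R^d)}+\epsilon\,[G]_p.
$$

*Proof.* Assume the right side is finite. Put $B=[G]_p$ and $q=\max(p,2d)$.

**Step 1: regularity of slices.** Bernstein's inequality gives

$$
\|\Delta_kG\|_{L^q(\mathbb R^d)}\lesssim2^{-kd/q}B,\qquad
\sup_y\|\Delta_kG(\cdot,y)\|_{L^q(\mathbb R^t)}\lesssim2^{-kt/q}B.
$$

The same bounds hold for $2^{-k}\nabla\Delta_kG$. The second quantity is also $O(2^{k(d/p-t/q)}\|G\|_p)$, which is summable over $k<0$. Thus $\sum_k\Delta_kG(\cdot,y)$ converges in $L^q(\mathbb R^t)$, uniformly in $y$. We use this representative of $G$.

For $0<\sigma<1$ we have $\sum_k\min(1,2^kr)2^{-k\sigma}\lesssim r^\sigma$. Hence, for $b\in\mathbb R^t$,

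$$
\|G(\cdot+b,y')-G(\cdot,y)\|_{L^q(\mathbb R^t)}\lesssim(|b|+|y'-y|)^{t/q}B, \tag{3.1}
$$

$$
\|G(\cdot+b,\cdot)-G\|_{L^q(\mathbb R^d)}\lesssim|b|^{d/q}B. \tag{3.2}
$$

**Step 2: rectangles of given shape and depth.** Fix a grid in $\mathbb R^t$ and a finite union $\Omega$ of its rectangles. Let $w(R)$ be the shortest side of a rectangle $R$. Write its sides as $2^{\nu_j}w(R)$. We call $\nu=\nu(R)\in\mathbb N_0^t$ its *shape*, and put $|\nu|=\sum_j\nu_j$.

Let $R^{(k)}$ be the dyadic ancestor of $R$ with every side $2^k$ times as long. For $R\subset\Omega$, the *depth* $k(R)$ is the largest $k$ such that $R^{(k)}\subset\Omega$.

For a function $f$ on $\mathbb R^t$, put $\omega_f(w)=\sup_{|b|\le w}\|f(\cdot+b)-f\|_q$. We claim that for every set $W$ of widths,

$$
\sum_{\substack{R\subset\Omega,\ w(R)\in W\\ \nu(R)=\nu,\ k(R)=k}}|\langle f,h_R\rangle|^2
\le2^{-2(k+|\nu|)/q}\,|\Omega|\,\sup_{w\in W}\big(w^{-t/q}\omega_f(w)\big)^2. \tag{3.3}
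$$

To prove this, note that rectangles of the same shape are nested or disjoint. The rectangles $R^*=R^{(k)}$ that occur in (3.3) are maximal in $\Omega$ among those of shape $\nu$, so they are disjoint.

Fix one such $R^*$. The corresponding $R$ are disjoint translates of one another, of some width $w$, and $|R^*|=2^{tk+|\nu|}w^t$. Let $b$ have length $w/2$ and point along a shortest side. The cancellation of $h_R$ in that direction gives $|\langle f,h_R\rangle|\le\|f(\cdot+b)-f\|_{L^2(R)}$. By Hölder's inequality, these $R$ contribute at most

$$
|R^*|^{1-2/q}\omega_f(w)^2=|R^*|\,2^{-2(tk+|\nu|)/q}\big(w^{-t/q}\omega_f(w)\big)^2.
$$

Summing over $R^*$ proves (3.3).

Now fix $y$ and an integer $N\ge1$, and let $f=G(\cdot,y)$. By (3.1) and (3.3),

$$
\sum_{R\subset\Omega,\ k(R)+|\nu(R)|>N}|\langle f,h_R\rangle|^2\lesssim2^{-N/q}B^2|\Omega|. \tag{3.4}
$$

**Step 3: the remaining rectangles form almost disjoint blocks.** For $m\in\mathbb Z$, let

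$$
\mathcal R_m=\{R\subset\Omega:\ k(R)+|\nu(R)|\le N,\ \ 2^{mN}\le w(R)<2^{(m+1)N}\},\qquad
\Omega_m=\bigcup_{R\in\mathcal R_m}R.
$$

Each $\mathcal R_m$ is finite. For $x\in\Omega$, let $\lambda(x)$ be the side of the largest dyadic cube $Q$ with $x\in Q\subset\Omega$. If $x\in R\in\mathcal R_m$, then

$$
w(R)\le\lambda(x)\le2^Nw(R).
$$

The first inequality holds because $R$ is a union of dyadic cubes of side $w(R)$. For the second, every side of $R^{(k(R)+1)}$ is at most $2^{N+1}w(R)$. So any dyadic cube containing $x$ with at least this side contains $R^{(k(R)+1)}$, and cannot lie in $\Omega$.

It follows that $2^{mN}\le\lambda<2^{(m+2)N}$ on $\Omega_m$. Therefore

$$
\sum_m|\Omega_m|\le2|\Omega|. \tag{3.5}
$$

**Step 4: one block.** We show that

$$
\sum_{R\in\mathcal R_m}|\langle f,h_R\rangle|^2\lesssim\big(N^{2n}\|G\|_{\mathrm{BMO}}^2+2^{-2N/q}B^2\big)|\Omega_m|. \tag{3.6}
$$

Dilation of $\mathbb R^d$ by $2^{mN}$ preserves $\|G\|_{\mathrm{BMO}}$, $B$ and the family of grids. So we may assume $m=0$.

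For $1\le i\le n$, let $I_i$ and $I_i'$ be the standard dyadic intervals containing $y_i$ of lengths $2^{-N}$ and $2^{2dN}$, respectively. Put

$$
f_1=\sum_Jh_J(y)\int G(\cdot,y')h_J(y')\,dy',
$$

where $J=\prod J_i$ runs over the dyadic rectangles with $I_i\subsetneq J_i\subset I_i'$. There are $((2d+1)N)^n$ terms. For each of them,

$$
\sum_{R\in\mathcal R_0}|h_J(y)|^2|\langle G,h_{R\times J}\rangle|^2\le|J|^{-1}|\Omega_0\times J|\,\|G\|_{\mathrm{BMO}}^2=|\Omega_0|\,\|G\|_{\mathrm{BMO}}^2.
$$

By the triangle inequality in $\ell^2$, the contribution of $f_1$ is bounded by the first term of (3.6).

To estimate $f_2=f-f_1$, write $G_J=|J|^{-1}\int_JG(\cdot,y')\,dy'$ and $I=\prod I_i$. We have the telescoping identity

$$
\sum_{I_i\subsetneq J_i\subset I_i'}h_{J_i}(y_i)h_{J_i}=|I_i|^{-1}\mathbf 1_{I_i}-|I_i'|^{-1}\mathbf 1_{I_i'}.
$$

Thus $f_1$ equals $G_I$ plus $2^n-1$ terms $\pm G_J$, each with $|J|\ge2^{2dN-(n-1)N}\ge2^{(d+1)N}$. For such $J$, Hölder's inequality and (3.2) give

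$$
\omega_{G_J}(2^N)\lesssim|J|^{-1/q}2^{Nd/q}B\le2^{-N/q}B.
$$

By (3.1), also $\|f-G_I\|_q\lesssim2^{-N/q}B$. Hence $w^{-t/q}\omega_{f_2}(w)\lesssim2^{-N/q}B$ for $1\le w<2^N$. Apply (3.3) to $f_2$, with $\Omega_0$ in place of $\Omega$ and $W=[1,2^N)$, and sum over all shapes and depths. This proves (3.6).

Combining (3.4), (3.5) and (3.6) gives

$$
\|f\|_{\mathrm{BMO}}\lesssim N^n\|G\|_{\mathrm{BMO}}+2^{-N/(2q)}B.
$$

Take $N=1+\lceil2q\log_2(1/\epsilon)\rceil$. ∎

## 4. A uniform partition of frequency space

Let $(\ell_\alpha)_{\alpha\in\mathcal I}$ be a list of at most $2d$ nonzero linear forms on $\mathbb R^d$. Repetitions are allowed. Call $Z\subset\mathcal I$ a *basis* if $(\ell_z)_{z\in Z}$ is a basis of the dual space. Fix one basis $P$, which we call *preferred*. Let $U$ be the set on which no $\ell_\alpha$ vanishes.

Given a basis $Z$, let $(u_z)_{z\in Z}$ be its dual vectors, so that $\xi=\sum_{z\in Z}\ell_z(\xi)u_z$. On $U$ put

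$$
b_{\alpha z}(\xi)=\frac{\ell_z(\xi)\,\ell_\alpha(u_z)}{\ell_\alpha(\xi)}\qquad(\alpha\in\mathcal I,\ z\in Z).
$$

A *sign symbol* is a product, possibly empty, of functions $\operatorname{sgn}\ell_\alpha$.

**Lemma 4.1.** *There are real functions $\chi_Z$, indexed by the bases and vanishing off $U$, with $\sum_Z\chi_Z=1$ on $U$ and the following properties.*

1. *On $\Gamma_Z=\{\chi_Z\ne0\}$ we have $|b_{\alpha z}|\le C_d$ for all $\alpha,z$. If $\alpha\in P$ and $z\in Z\setminus P$, then $|b_{\alpha z}|\le1/(2d)$ there.*
2. *For every sign symbol $\mu$, the function $\mu\chi_Z$ is a Marcinkiewicz symbol in the coordinates $(\ell_z)_{z\in Z}$. The bound for each derivative depends only on $d$ and its order.*

*Proof.* Let $\Lambda=2^{d+2}d$, and let $\det Z$ be the determinant of the forms in $Z$. On $U$ define

$$
w_Z(\xi)=\Lambda^{2|Z\cap P|}\frac{(\det Z)^2}{\prod_{z\in Z}\ell_z(\xi)^2},\qquad
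\pi_Z=\frac{w_Z}{\sum_Yw_Y}.
$$

Choose a smooth $\vartheta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,4^{-d-1}]$ and equals $1$ on $[4^{-d},\infty)$. There are at most $4^d$ bases, so $\sum_Y\vartheta(\pi_Y)\ge1$. On $U$ set

$$
\chi_Z=\frac{\vartheta(\pi_Z)}{\sum_Y\vartheta(\pi_Y)}.
$$

Consider a point where $\pi_Z\ge4^{-d-1}$. If $\alpha\in Z$, then $b_{\alpha z}=\delta_{\alpha z}$. If $\alpha\notin Z$ and $\ell_\alpha(u_z)\ne0$, then $Y=(Z\setminus\{z\})\cup\{\alpha\}$ is a basis with $|\det Y|=|\ell_\alpha(u_z)||\det Z|$. Consequently

$$
\Lambda^{2(\mathbf 1_P(\alpha)-\mathbf 1_P(z))}\,b_{\alpha z}^2=w_Y/w_Z\le4^{d+1}.
$$

This proves the bounds in (1) on the whole set $\{\pi_Z\ge4^{-d-1}\}$, which contains $\Gamma_Z$.

For (2), let $D_z=\ell_z(\xi)\,u_z\cdot\nabla$. These are the operators $\zeta_z\partial_{\zeta_z}$ in the coordinates $\zeta_z=\ell_z(\xi)$. Direct calculation on $U$ gives

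$$
D_{z'}b_{\alpha z}=(\delta_{zz'}-b_{\alpha z'})b_{\alpha z},\qquad
D_zw_Y=-2w_Y\sum_{\alpha\in Y}b_{\alpha z}.
$$

So every iterated $D$-derivative of $\pi_Y$ is a polynomial in the $\pi$'s and $b$'s, with degree and coefficients bounded in terms of $d$ and the order. These variables are bounded where $\pi_Z\ge4^{-d-1}$. Elsewhere in $U$, the function $\chi_Z$ vanishes locally. Since $\mu$ is locally constant on $U$, the chain rule gives the required bounds on $U$.

It remains to consider a point where all $\ell_z$, $z\in Z$, are nonzero but some $\ell_\alpha$ vanishes. Choose $z$ with $\ell_\alpha(u_z)\ne0$. Then $|b_{\alpha z}|\to\infty$ at that point, so $\chi_Z$ vanishes near it by (1). ∎

Suppose that $\Gamma_Z\ne\emptyset$, and put $S=Z\setminus P$. For $\xi\in\Gamma_Z$ define

$$
\xi^0=\xi-\sum_{z\in S}\ell_z(\xi)u_z.
$$

By Lemma 4.1(1),

$$
\ell_z(\xi^0)=0\quad(z\in S),\qquad
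|\ell_\alpha(\xi^0)-\ell_\alpha(\xi)|\le\tfrac12|\ell_\alpha(\xi)|\quad(\alpha\in P). \tag{4.1}
$$

In particular $\xi^0\ne0$, so $|S|<d$.

From now on the list always contains the coordinate forms $\xi_1,\dots,\xi_d$. Applying Lemma 4.1(1) to them gives

$$
|\ell_z(\xi)|\,|u_z|\lesssim|\xi|\qquad(\xi\in\Gamma_Z,\ z\in Z). \tag{4.2}
$$

Finally, define

$$
\rho_z=\sup_{\xi\in\Gamma_Z}\frac{|\ell_z(\xi)|}{|\xi|}>0,\qquad
W_Z=\big|\{\xi:\ |\xi|\le1,\ |\ell_z(\xi)|\le\rho_z\text{ for }z\in S\}\big|.
$$

**Proposition 4.2.** *Let $A\in GL_d(\mathbb R)$, and suppose that the preferred forms are $\eta_j(\xi)=\sum_ia_{ij}\xi_i$, $j\in[d]$. Let $\mu$ be a sign symbol, $F\in L^p$, and $F_Z=(\mu\chi_Z)(D)F$. Then for $0<\epsilon\le1$,*

$$
\|F_Z\circ A\|_{\mathrm{BMO}}\lesssim\log^{|S|}(e/\epsilon)\,\|F\|_{\mathrm{BMO}}+\epsilon\,W_Z^{1/p}[F]_p.
$$

*If $S=\emptyset$, the last term may be omitted. The constant depends only on $d$ and $p$.*

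*Proof.* Identify $\mathbb R^Z$ with $\mathbb R^d$, and define $L\zeta=\sum_{z\in Z}\zeta_z\rho_zu_z$. Thus $\ell_z(L\zeta)=\rho_z\zeta_z$.

By (4.2), $|L\zeta|\lesssim|\zeta|$ for all $\zeta$. So $L$ maps a cube of fixed size into the set defining $W_Z$. By the definition of $\rho_z$, we also have $|L^{-1}\xi|\le\sqrt d\,|\xi|$ on $\Gamma_Z$. Hence

$$
|\det L|\lesssim W_Z,\qquad |L^{-1}\xi|\approx|\xi|\quad\text{on }\Gamma_Z. \tag{4.3}
$$

Define $G\in L^p$ by $F_Z=G\circ L^{\mathsf T}$. We estimate its two norms.

*The BMO norm.* Let $g\in H^1\cap L^{p'}$. Then $\langle G,g\rangle=\langle F,\tilde g\rangle$, where

$$
\tilde g=(\mu\chi_Z)(D)\big(|\det L|\,g\circ L^{\mathsf T}\big)\in L^{p'}.
$$

For $E\subset[d]$ we have $H_E\tilde g=|\det L|\,(m_E(D)g)\circ L^{\mathsf T}$. Here $m_E$ is a unimodular constant times $(\mu_E\chi_Z)\circ L$, with the sign symbol $\mu_E=\mu\prod_{i\in E}\operatorname{sgn}\xi_i$.

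Rescaling coordinates does not change Marcinkiewicz bounds. So Lemma 4.1(2), (F3) and (F1) give $\|H_E\tilde g\|_1\lesssim\|g\|_{H^1}$. By (F1) and (F2),

$$
\|G\|_{\mathrm{BMO}}\lesssim\|F\|_{\mathrm{BMO}}. \tag{4.4}
$$

*The Besov seminorm.* By (4.3),

$$
(\Delta_kG)\circ L^{\mathsf T}=\psi(2^{-k}L^{-1}D)\,(\mu\chi_Z)(D)\sum_{|j-k|\le C}\Delta_jF.
$$

The norm of an $L^p$ multiplier is invariant under linear changes of variables. Hence both multipliers on the right are uniformly bounded on $L^p$, and

$$
[G]_p\lesssim|\det L|^{1/p}[F]_p\lesssim W_Z^{1/p}[F]_p. \tag{4.5}
$$

*The shared directions.* We have $F_Z\circ A=G\circ(L^{\mathsf T}A)$. The $(z,j)$ entry of $L^{\mathsf T}A$ is $\rho_z\eta_j(u_z)$. If the index of $\eta_j$ lies in $Z$, the $j$th column therefore has just one nonzero entry, in the row with that index. There are $t=d-|S|\ge1$ such columns. After reordering coordinates,

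$$
L^{\mathsf T}A(x,y)=(B_0x+B_1y,\ B_2y),\qquad x\in\mathbb R^t,\ y\in\mathbb R^{|S|},
$$

where $B_0$ is positive diagonal and $B_2$ is invertible.

If $S=\emptyset$, the result follows from (4.4). Otherwise each $x$-slice of $F_Z\circ A$ is a translated and diagonally dilated slice of $G$. By Lemma 2.1,

$$
\|F_Z\circ A\|_{\mathrm{BMO}}\lesssim\operatorname*{ess\,sup}_y\|G(\cdot,y)\|_{\mathrm{BMO}(\mathbb R^t)}.
$$

Now apply Theorem 3.1, (4.4) and (4.5). ∎

## 5. Upper bounds

### Theorem A and Corollary B

Use the list $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_d$, with the $\eta_j$ preferred, and take $\mu=1$. Fix a basis $Z$ with $\Gamma_Z\ne\emptyset$. The set $S=Z\setminus P$ indexes coordinate forms, so we regard it as a proper subset of $[d]$. We claim that

$$
W_Z\lesssim V_S(A). \tag{5.1}
$$

Let $\xi\in\Gamma_Z$, and let $m_j$ and $r_i$ be as in (1.2). The coordinates of $\xi^0$ in $S$ vanish, and $|\xi^0|\lesssim|\xi|$ by (4.2). So (4.1) gives

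$$
|\eta_j(\xi)|\le2|\eta_j(\xi^0)|\lesssim m_j|\xi|\qquad\text{for all }j.
$$

Fix $i\in S$. The vector $\xi_iu_i$ has $i$th coordinate $\xi_i$, and its other coordinates in $S$ vanish. Its length is $O(|\xi|)$ by (4.2). Using Lemma 4.1(1), we get

$$
|a_{ij}\xi_i|\le|\eta_j(\xi_iu_i)|+Cm_j|\xi|\lesssim|\eta_j(\xi)|+m_j|\xi|\lesssim m_j|\xi|.
$$

This holds for every $j$, and also $|\xi_i|\le|\xi|$. Hence $\rho_i\lesssim r_i$. Since $W_Z\lesssim\prod_{i\in S}\rho_i$, (5.1) follows.

Now $F=\sum_ZF_Z$, with at most $4^d$ terms. We may assume $[F]_p>0$. Apply Proposition 4.2 to each nonzero term, with

$$
\epsilon=\min\Big(1,\ \frac{M}{W_Z^{1/p}[F]_p}\Big).
$$

By (5.1), this gives (1.4), and hence the upper bound in (1.3).

For $A=R_\theta$, use instead one value of $\epsilon$ for all $Z$. The terms with $S=\emptyset$ contribute $O(\|F\|_{\mathrm{BMO}})$. The others have $|S|=1$ and $W_Z\lesssim|\sin2\theta|$. Replacing $\epsilon$ by a small constant multiple of itself gives (1.5).

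### Theorem C

Take $A$ to be the identity. Use the list $\xi_1,\dots,\xi_d,\ v\cdot\xi$, with the coordinate forms preferred, and take $\mu=\operatorname{sgn}(v\cdot\xi)$. Then $H_vF=-i\sum_ZF_Z$, and each $S$ is empty or indexes the single form $v\cdot\xi$.

Consider the second case, and let $\xi\in\Gamma_Z$. We may assume that $|v_1|$ is the largest of the $|v_j|$. By (4.1), $v\cdot\xi^0=0$ and $|\xi_j^0|\approx|\xi_j|$ for all $j$. Therefore

$$
|v\cdot\xi|\lesssim\sum_j|v_j\xi_j^0|\le2\sum_{j\ge2}|v_j\xi_j^0|\lesssim\delta(v)|\xi|.
$$

Thus $W_Z\lesssim\delta(v)$. Proposition 4.2, with the same choice of $\epsilon$ as for (1.4), gives

$$
\|H_vF\|_{\mathrm{BMO}}\lesssim M\log\big(e+\delta(v)[F]_p^p/M^p\big).
$$

## 6. Lower bounds

Fix an even $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. For $N\ge1$ put

$$
g_N(u)=\sum_{k=1}^N\varphi(2^{-k}u).
$$

The Hilbert transform $H\varphi$ is smooth and odd, and $|H\varphi(u)|\lesssim\min(|u|,|u|^{-1})$. Summing geometric series, we obtain

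$$
g_N=N\ \text{ on }[-1,1],\qquad \|Hg_N\|_\infty\lesssim1,\qquad \|g_N^{(l)}\|_p\lesssim_l2^{N/p}\quad(l\ge0). \tag{6.1}
$$

**Lemma 6.1.** *Let $s\ge0$ and $S\subsetneq[d]$, and suppose $V_S(A)>0$. There are $\omega_k\in[-1,1]$, $k\notin S$, such that the functions*

$$
f_N(x)=\prod_{i\in S}g_N(r_ix_i)\prod_{k\notin S}e^{\mathrm i\omega_kx_k}\varphi(x_k)
$$

*satisfy*

$$
\|f_N\|_{\mathrm{BMO}}\lesssim\|H_Sf_N\|_\infty\lesssim1,\qquad
\|f_N\|_{W^{s,p}}^p\lesssim\frac{2^{N|S|}}{V_S(A)},\qquad
\|f_N\circ A\|_{\mathrm{BMO}}\gtrsim N^{|S|}.
$$

*Proof.* By (6.1), $\|H_Sf_N\|_\infty\lesssim1$. Since $\langle f_N,g\rangle=\langle H_Sf_N,H_Sg\rangle$, (F1) and (F2) give the BMO bound. Since $r_i\le1$, (6.1) gives the Sobolev bound for every integer $s$. By embedding it holds for every $s\ge0$.

For the last bound, note that all $m_j$ are positive. Rescaling the columns of $A$ leaves the $r_i$ unchanged, and changes $\|f_N\circ A\|_{\mathrm{BMO}}$ by a bounded factor. So we may assume that all $m_j=1$.

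Put $\beta_j=\sum_{k\notin S}\omega_ka_{kj}$. Each of these sums has a coefficient of modulus one. If the $\omega_k$ are independent and uniform in $[-1,1]$, the event $|\beta_j|<1/(2d)$ therefore has probability at most $1/(2d)$. So we can fix $\omega$ with

$$
\frac1{2d}\le|\beta_j|\le d\qquad\text{for all }j.
$$

Let $\lambda\in(\frac1{2d},\frac1d]$ be a power of two, and let $Q=[0,\lambda)^d$. For $y\in Q$ and $x=Ay$, we have $|x_k|\le1$ for $k\notin S$ and $r_i|x_i|\le1$ for $i\in S$. Hence $f_N(Ay)=N^{|S|}e^{\mathrm i\beta\cdot y}$ on $Q$. It follows that

$$
\|f_N\circ A\|_{\mathrm{BMO}}\ge\frac{|\langle f_N\circ A,h_Q\rangle|}{|Q|^{1/2}}
=N^{|S|}\prod_{j=1}^d\frac{4\sin^2(\beta_j\lambda/4)}{|\beta_j|\lambda}\gtrsim N^{|S|},
$$

because $1/(4d^2)\le|\beta_j|\lambda\le1$. ∎

### End of the proof of Theorem A and Corollary B

Lemma 6.1 with $S=\emptyset$ gives $\Phi(A,K)\gtrsim1$. This handles every term of (1.3) with $V_S(A)K^p<2^d$.

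For any other $S$, take $N=\lfloor d^{-1}\log_2(V_S(A)K^p)\rfloor\ge1$. A fixed small multiple of $f_N$ is then admissible in the definition of $\Phi(A,K)$. Thus

$$
\Phi(A,K)\gtrsim N^{|S|}\approx\log^{|S|}(e+V_S(A)K^p).
$$

This completes the proofs of (1.3) and Corollary B.

Now let $0\le s<d/p$. If for every $i$ some column of $A$ is supported on $\{i\}$, then $A$ is a permutation matrix times a diagonal matrix. Otherwise $V_{\{i\}}(A)>0$ for some $i$, and we take $f_N$ for $S=\{i\}$.

Replacing $f_N$ by $f_N(2^k\cdot)$ changes neither $\|f_N\|_{\mathrm{BMO}}$ nor $\|f_N\circ A\|_{\mathrm{BMO}}$. On the other hand,

$$
\|f_N(2^k\cdot)\|_{W^{s,p}}\lesssim2^{k(s-d/p)}\|f_N\|_{W^{s,p}}\to0\qquad(k\to\infty).
$$

So $\Phi(A,K)\gtrsim N$ for every $N$. ∎

### End of the proof of Theorem C

Fix a nonzero Schwartz function $f$, and let $F=H_vf$. Then $\|F\|_\infty+\|F\|_{W^{s,p}}\lesssim1$ uniformly in $v$, and $H_vF=-f$. So the supremum in Theorem C is $\gtrsim1$. We may now assume $\delta(v)K^p\ge2$.

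Let $A$ be an orthogonal matrix with first row $v$, and let $S=\{1\}$. Then $m_j\approx(1-v_j^2)^{1/2}$. For an index $j$ maximizing $|v_j|$ we have $m_j/|v_j|\approx\delta(v)$. For the other indices $m_j\approx1$. Hence $V_S(A)\approx\delta(v)$.

Let $F=(H_1f_N)\circ A$. By Lemma 6.1,

$$
\|F\|_{\mathrm{BMO}}\le\|F\|_\infty\lesssim1,\qquad\|F\|_{W^{s,p}}^p\lesssim2^N/\delta(v).
$$

Since $Av$ is the first coordinate vector, $H_vF=-f_N\circ A$. This function has BMO norm $\gtrsim N$. Take $N=\lfloor\log_2(\delta(v)K^p)\rfloor$ and multiply $F$ by a small constant. ∎

## 7. Proof of Theorem D

Let $\|f\|_*=\sup_Q|Q|^{-1/2}\|f-f_Q\|_{L^2(Q)}$ be the classical BMO norm over cubes, where $f_Q$ is the mean of $f$ on $Q$. We first recall why

$$
\|f\|_{\mathrm{BMO}}\le\|f\|_*. \tag{7.1}
$$

Given $\Omega$ as in (2.1), let $\tilde f=\sum_Q(f-f_Q)\mathbf 1_Q$, summed over the maximal dyadic cubes in $\Omega$. Each $R\subset\Omega$ is a union of dyadic cubes of side $w(R)$. On each of these, $h_R$ has mean zero and $f-\tilde f$ is constant. Thus $\langle f,h_R\rangle=\langle\tilde f,h_R\rangle$. Since $\|\tilde f\|_2^2\le|\Omega|\,\|f\|_*^2$, Bessel's inequality gives (7.1).

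Put $X=M\log^{d-1}(e+[F]_p/M)$. Apply Theorem 3.1 with $t=1$ and $\epsilon=\min(1,M/[F]_p)$. It shows that the restriction of $F$ to almost every line parallel to a coordinate axis has BMO norm $\lesssim X$.

Let $Q$ be a cube whose side is a power of two, and let $E_j$ denote averaging in the $j$th variable over the corresponding side of $Q$. Each side of $Q$ belongs to some grid, so $\|F-E_jF\|_{L^2(Q)}\lesssim X|Q|^{1/2}$. Since

$$
F-F_Q=\sum_{j=1}^dE_1\cdots E_{j-1}(F-E_jF)\quad\text{on }Q,
$$

we get $\|F-F_Q\|_{L^2(Q)}\lesssim X|Q|^{1/2}$. Every cube lies in such a cube of comparable size, so $\|F\|_*\lesssim X$.

Reimann's theorem [R] states that $\|F\circ\phi\|_*\le C\|F\|_*$ for quasiconformal $\phi$, with $C$ depending only on $d$ and the distortion. Together with (7.1), this proves the inequality.

Finally, a rotation with a row that has no zero entry has $\tau(A)=1$. By (1.6), the exponent $d-1$ cannot be lowered. ∎
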